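\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\LSS}{\mathrm{LSS}}
\newcommand{\DSS}{\mathrm{DSS}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\title{A halving argument for lattice strict singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ma's theorem that the lattice strictly singular
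and the disjointly strictly singular operators from a real Banach lattice
to a real Banach space are the same. The proof is an induction in which
the identity $v^+=\frac12(v+|v|)$ halves a single unwanted term at each
step. It is carried out in the given lattice and uses only the triangle
inequality and the arithmetic of disjoint vectors. The reflexive
reduction, the quotient space and the positive-cone estimates of the
original argument are not needed.
\end{abstract}

\section{Introduction}

Consider a bounded linear operator $T$ from a real Banach lattice $E$
into a real Banach space $X$. One calls $T$ \emph{lattice strictly
singular} (LSS) when there is no infinite-dimensional closed sublattice
of $E$ on which $T$ is bounded below. One calls it \emph{disjointly
strictly singular} (DSS) when there is no infinite disjoint sequence of
nonzero vectors on whose closed span $T$ is bounded below. An
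infinite-dimensional Archimedean vector lattice always contains such a
sequence \cite[Theorem 26.10]{LZ}, and therefore
\begin{equation}\label{eq:easy}
 \DSS(E,X)\subseteq\LSS(E,X).
\end{equation}

DSS operators were introduced by Hern\'andez and Rodr\'iguez-Salinas
\cite{HR}. Whether \eqref{eq:easy} is an equality is Question~1 of
Flores, L\'opez-Abad and Tradacete \cite{FLT}. They answered it for
several classes of targets, among them the spaces with the unconditional
subsequence property. The local version had been settled by Flores,
Hern\'andez and Raynaud \cite{FHR}. The general statement is due to Ma
\cite[Theorem 1.1]{Ma}, who presents the argument as a candidate proof.
We know of no other proof.

\begin{theorem}[Main theorem]\label{thm:main}
If $E$ is a real Banach lattice and $X$ is a real Banach space, then
\[
 \LSS(E,X)=\DSS(E,X).
\]
\end{theorem}

Ma first transfers a hypothetical counterexample to a reflexive sequence
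lattice, using James's criterion and the $c_0$ and $\ell_1$ cases of the
theorem. Unconditional subsequences then give a lower bound on the
positive cone for a map into a quotient of $X$. Finally, chains of
disjoint vectors are doubled until they are too long to be compatible
with that bound. We keep the idea behind Ma's doubling step, which is to
make one positive sequence small and to reuse its coefficients on the
others. A single step of this kind already occurs in
\cite[proof of Theorem 2.5]{FLT}. The remaining parts of Ma's argument
are replaced by one identity.

Here is the mechanism. We construct a unit vector $z$ and a vector $w$ in
the span of a given disjoint sequence, and a vector $v\in E$, with
\[
 Tv\approx Tz,\qquad T|v|\approx Tw+\theta\,T|z|.
\]
For $\theta=1$, take $v=z$ and $w=0$. Averaging the two relations gives
\[
 Tv^+\approx T\Bigl(\frac{w+z}2\Bigr)+\frac\theta2\,T|z|.
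\]
Given a disjoint sequence of such triples, the LSS property provides
coefficients $a_n$ for which $T\sum a_nv_n^-$ is negligible. So
$\sum a_nv_n^+$ can serve as the next $v$. Its modulus is
$\sum|a_n|v_n^+$, and thus $\theta$ has been halved. Once $\theta$ is
small, the images of the positive vectors $v^+$ and $v^-$ are close to
images of vectors in the given span. One more use of LSS finishes the
proof.

Section~\ref{sec:prelim} states the form in which LSS is used.
Section~\ref{sec:halving} contains the induction, and
Section~\ref{sec:main} deduces the theorem. Section~\ref{sec:scope}
compares the construction with Ma's chains.

\section{Preliminaries and a selection lemma}\label{sec:prelim}

Scalars are real, sequences are indexed by $n\geq1$, and $\spn(x_i)$
is the set of finite linear combinations of the $x_i$. From now on
$T:E\to X$ is a fixed LSS operator.

Finitely many pairwise disjoint vectors $y_n$ satisfy
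\begin{equation}\label{eq:modulus}
 \Bigl|\sum_n y_n\Bigr|=\sum_n|y_n|.
\end{equation}
Hence the span of a positive disjoint sequence is a sublattice, and so is
its closure. If $(z_n)$ is disjoint and each $|y_n|$ is at most a multiple
of $|z_n|$, then $(y_n)$ is disjoint as well.

We shall twice choose vectors \emph{from successive tails} of a disjoint
sequence $(x_i)$. This means that the $n$th vector is taken from
$\spn(x_i:i>m)$, where $m$ is the largest index used in the earlier
vectors. Vectors chosen in this way are pairwise disjoint.

\begin{lemma}[Selection]\label{lem:select}
Let $(z_n)$ be a normalized disjoint sequence, let $0\leq y_n\leq|z_n|$,
and let $\eps>0$. There is a finitely supported scalar sequence $(a_n)$
with
\[
 \Norm{\sum_n a_nz_n}=1,\qquad \max_n|a_n|\leq1,\qquad
 \Norm{T\sum_n a_ny_n}\leq\eps.
\]
\end{lemma}
\begin{proof}
If some $y_m$ is zero, take $a_m=1$ and all other coefficients zero.
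Otherwise the closed span of $(y_n)$ is an infinite-dimensional
sublattice. As $T$ is LSS and continuous, some nonzero finitely supported
$(a_n)$ satisfies
\[
 \Norm{T\sum_n a_ny_n}\leq\eps\Norm{\sum_n a_ny_n}
 \leq\eps\Norm{\sum_n a_nz_n},
\]
the second inequality coming from \eqref{eq:modulus}. Rescale so that the
last norm is one. Then $|a_m|\leq1$ for every $m$, because
$|a_mz_m|\leq|\sum_n a_nz_n|$.
\end{proof}

\section{The halving construction}\label{sec:halving}

\begin{lemma}[Halving]\label{lem:halving}
Let $k\geq0$ be an integer. For every normalized disjoint sequence $(x_i)$
in $E$ and every $\eps>0$, there are $z,w\in\spn(x_i)$ and $v\in E$ such
that $\norm z=1$ and
\begin{gather}
 |v|\leq|z|,\qquad |w|\leq|z|,\qquad
 (\sigma v)^+\leq|w+\sigma z|\quad(\sigma=\pm1),\label{eq:order}\\
 \norm{T(v-z)}\leq\eps,\qquad
 \norm{T\bigl(|v|-w-2^{-k}|z|\bigr)}\leq\eps.\label{eq:errors}
\end{gather}
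\end{lemma}
\begin{proof}
For $k=0$ take $z=v=x_1$ and $w=0$.

Assume the statement for $k$. Applying it to successive tails of $(x_i)$
gives triples $(z_n,w_n,v_n)$, with $(z_n)$ normalized and disjoint, which
satisfy \eqref{eq:order} and satisfy \eqref{eq:errors} with
$2^{-n-1}\eps$ in place of $\eps$. Since $0\leq v_n^-\leq|z_n|$,
Lemma~\ref{lem:select} provides finitely supported coefficients with
\[
 \Norm{\sum_n a_nz_n}=1,\qquad |a_n|\leq1,\qquad
 \Norm{T\sum_n a_nv_n^-}\leq\frac\eps2.
\]
Define
\begin{equation}\label{eq:recursion}
 z=\sum_n a_nz_n,\qquad
 v=\sum_n a_nv_n^+,\qquad
 w=\sum_n|a_n|\,\frac{w_n+z_n}2.
\end{equation}
Then $z,w\in\spn(x_i)$ and $\norm z=1$. By \eqref{eq:modulus},
\[
 |z|=\sum_n|a_n|\,|z_n|,\qquad |v|=\sum_n|a_n|\,v_n^+.
\]

\textit{The norm estimates.} From $v_n^+=v_n+v_n^-$ and
$v_n^+=\frac12(v_n+|v_n|)$ we obtain, respectively,
\begin{align*}
 v-z&=\sum_n a_n(v_n-z_n)+\sum_n a_nv_n^-,\\
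 |v|-w-2^{-k-1}|z|
 &=\frac12\sum_n|a_n|(v_n-z_n)
   +\frac12\sum_n|a_n|\bigl(|v_n|-w_n-2^{-k}|z_n|\bigr).
\end{align*}
The image under $T$ of each of the four sums on the right has norm at most
$\eps/2$. This proves \eqref{eq:errors} for $k+1$.

\textit{The order estimates.} The inequalities $|v|\leq|z|$ and
$|w|\leq|z|$ follow term by term from $v_n^+\leq|z_n|$ and
$|w_n|\leq|z_n|$. For $\sigma=\pm1$, the vector $w+\sigma z$ is the sum of
the pairwise disjoint terms $\frac12|a_n|(w_n+z_n)+\sigma a_nz_n$. Keep
only the terms with $\sigma a_n>0$, and note that
$|w_n+3z_n|\geq2|z_n|\geq2v_n^+$. This gives
\[
 |w+\sigma z|\geq\sum_{\sigma a_n>0}|a_n|\,\frac{|w_n+3z_n|}2
 \geq\sum_{\sigma a_n>0}|a_n|\,v_n^+=(\sigma v)^+.\qedhere
\]
\end{proof}

\section{Positive approximation and the main theorem}\label{sec:main}

\begin{proposition}[Positive approximation]\label{prop:positive}
For every normalized disjoint sequence $(x_i)$ in $E$ and every $\eps>0$,
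there are $u\in\spn(x_i)$ and $y\in E$ with
\[
 \norm u=1,\qquad 0\leq y\leq|u|,\qquad \norm{T(2y-u)}\leq\eps.
\]
\end{proposition}
\begin{proof}
Choose $k$ with $2^{-k}\norm T\leq\eps/3$, and take $z,w,v$ from
Lemma~\ref{lem:halving} with tolerance $\eps/3$. Since
$\norm{w+z}+\norm{w-z}\geq2\norm z=2$, there is a sign $\sigma$ for which
$\lambda=\norm{w+\sigma z}\geq1$. Put $u=(w+\sigma z)/\lambda$ and
$y=(\sigma v)^+/\lambda$. Then $0\leq y\leq|u|$ by \eqref{eq:order}.
As $2(\sigma v)^+=|v|+\sigma v$,
\[
 \lambda(2y-u)=\bigl(|v|-w-2^{-k}|z|\bigr)+\sigma(v-z)+2^{-k}|z|,
\]
and $T$ maps each of the three terms to a vector of norm at most $\eps/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:easy}, it suffices to show that the LSS operator $T$ is DSS.
Let $(x_i)$ be a disjoint sequence of nonzero vectors, which we may
normalize, and let $\eps>0$. Proposition~\ref{prop:positive}, applied to
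successive tails, gives a normalized disjoint sequence $(u_n)$ in
$\spn(x_i)$ and vectors $0\leq y_n\leq|u_n|$ with
$\norm{T(2y_n-u_n)}\leq2^{-n}\eps$. Take the coefficients $(a_n)$ given by
Lemma~\ref{lem:select} for $(u_n)$, $(y_n)$ and $\eps$. Then
$u=\sum_n a_nu_n$ is a unit vector in $\spn(x_i)$, and
\[
 \norm{Tu}\leq2\Norm{T\sum_n a_ny_n}+\sum_n|a_n|\norm{T(2y_n-u_n)}
 \leq3\eps.
\]
Since $\eps$ was arbitrary, $T$ is not bounded below on the span of
$(x_i)$.
\end{proof}

\section{Scope and relation to alternating chains}\label{sec:scope}

\begin{remark}[Comparison with Ma's chains]
Let $k\geq1$ and $N=2^k$. Unwinding \eqref{eq:recursion} produces
combinations $b_1,\dots,b_N$ of disjoint sets of the $x_i$, with
nonnegative coefficients, such that
\[
 z=\sum_{j=1}^N(-1)^{j-1}b_j,\qquad v=b_1^+-b_N^+,\qquad
 w=\sum_{j=1}^N(-1)^{j-1}\Bigl(1-\frac{2j-1}N\Bigr)b_j.
\]
The $b_j$ correspond to the nodes of a chain in \cite[Lemma 4.1]{Ma},
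with the roles of the two operators there interchanged. Thus $z$ and $v$
record the alternating sum and the endpoints of that chain. The new
object is $w$, the alternating sum with linearly varying weights. Ma has
to show that the endpoints are small compared with the whole chain, and
this is the purpose of the quotient and its cone estimate. With $w$
available, no such comparison is required: the only extra term is
$N^{-1}|z|$, whose norm is exactly $1/N$.
\end{remark}

\begin{remark}[Consequences and scalars]
By \cite[Theorem 2.5 and Definition 2.6]{FLT}, Theorem~\ref{thm:main} is
equivalent to the assertion that sums of LSS operators are LSS, and also
to the assertion that every real Banach space has the unconditional
decomposition property. Both consequences are recorded in
\cite[Section 6]{Ma}. Like that paper, this one proves the equality for
real scalars only. They are needed so that the vector $v$ in
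\eqref{eq:recursion} can again be split into a positive and a negative
part.
\end{remark}

\end{document}
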